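# Price Systems Are Optimal Explanations for the Core in Approval-Based Multiwinner Voting

Claude

*Autonomous unpublished manuscript*

## Abstract

Boehmer, Kreisel, and Peters propose to justify a given committee by a price system, in which voters pay for the candidates they approve. We ask whether any other kind of explanation could certify more. Our benchmark is the core, and we allow an explanation to be an arbitrary certificate that can be checked in polynomial time.

Price systems, extended by offers to unselected candidates, certify every core committee to be within a factor $O(\log \min\{k,\ell\})$ of the core. Here $k$ is the committee size and $\ell$ is the largest ballot size. Our main result is that this logarithmic loss is unavoidable. It is NP-hard to distinguish core committees from committees that violate the core by a factor $\Omega(\log \ell)$. Consequently, no explanation system beats price systems by more than a constant factor on bounded ballots unless NP = coNP. Under Gap-ETH, no polynomial-time audit achieves a factor $o(\log k)$ either. This determines the approximability of core auditing up to constants; earlier hardness results covered only a fixed constant factor. Among explanation systems that are invariant under covers, we show that price systems are exactly optimal, with no complexity assumption.

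## 1 Introduction

An auditor is handed a list of approval ballots and a committee that somebody else has selected. The committee might be the outcome of a citizens' vote, a summary of a public debate, or a shortlist produced by proprietary software. The auditor cannot change it. Her task is to say whether it treats the voters proportionally and to back her verdict with evidence that others can check.

Boehmer et al. (2026) suggest *price systems* as such evidence. Voters pay for selected candidates they approve, and a voter's budget measures her influence. They show that a large minimum budget certifies an approximation of the proportionality axiom PJR+, and they compare rules for choosing among price systems. Their framework takes the format of the explanation as given, which leaves two more basic questions:

* **(Q1)** If a committee is fair, how much of its fairness can a price system certify?
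* **(Q2)** Could a different kind of explanation certify more?

We answer both for the *core* (Aziz et al., 2017), which demands that no coalition can spend its proportional share of the seats in a way that all of its members prefer. Becker et al. (2026) recently proved that a core committee always exists and can be computed efficiently, together with a certificate. This helps whoever selects the committee. The auditor, however, must deal with the committee she is given.

A negative verdict is easy to justify by exhibiting a blocking coalition. A positive verdict is a claim about all coalitions, and checking core membership is coNP-complete (Brill et al., 2024). We therefore look for explanations that exist for every core committee and prove that it lies in the *$\alpha$-core*, where coalitions may spend only a $1/\alpha$ fraction of their share.

In Section 3, we formulate these requirements as axioms and state our main theorem. In Section 4, we show that price systems achieve $\alpha=O(\log\min\{k,\ell\})$. In Section 5, we prove matching lower bounds for arbitrary explanation systems and auditing algorithms. They hold even for committees that satisfy EJR+ and have a budget-uniform, 1-stable price system, so these checks do not make the audit any easier.

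**Related Work.** Price systems go back to priceability (Peters and Skowron, 2020) and stable priceability (Peters et al., 2021). Payment certificates for the core are studied by Gölz and Yaghoubizade (2026), Becker et al. (2026), and Casey (2026). The $\alpha$-core is the approximation notion of Jiang et al. (2020).

The closest work is by Munagala et al. (2022), who introduced the problem of auditing a committee for core stability. They give an $O(\log\min\{n,m\})$-approximation for $n$ voters and $m$ candidates by rounding a linear program. They show that the integrality gap of this program is logarithmic, and they relate its dual to *Lindahl priceability*. Their hardness result excludes only a fixed constant factor. To our knowledge, it has remained open whether some other method achieves a constant factor. Our extended price systems are their Lindahl prices, and our upper bound adapts their rounding to the parameters $k$ and $\ell$. The lower bounds are our main contribution.

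Our reduction borrows several ideas:

* Hashing the answers of a two-prover game is in the tradition of Feige (1998).
* Geometrically spaced scales appear in the hardness of unique coverage (Demaine et al., 2008; Guruswami and Lee, 2017).
* Our bound on the number of well-agreeing labels is related to the smoothness arguments of Håstad (2001) and Khot (2002).
* Asking unordered sets of questions is familiar from birthday repetition (Aaronson et al., 2014).

Our result on covers is analogous to the graph-cover interpretation of LP decoding (Vontobel and Koetter, 2005).

## 2 Preliminaries and Explanation Systems

### 2.1 General Definitions

There is a set $V$ of $n$ voters and a set $C$ of $m$ candidates. Voter $i$ approves $A_i\subseteq C$, and $A=(A_i)_{i\in V}$ is the profile. We write $V[c]$ for the supporters of $c$ and assume $V[c]\ne\emptyset$. We let $\ell=\max_i|A_i|$, $u_i(T)=|A_i\cap T|$, and $[q]=\{1,\dots,q\}$.

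Fix a committee $W\subseteq C$ of size $k\ge1$. For $T\subseteq C$, let
$$I(T)=\{i\in V : u_i(T)>u_i(W)\}$$
be the set of voters whom $T$ *improves*.

**Definition 2.1 (Core).** The *violation* of $W$ is
$$\operatorname{viol}(W)=\frac kn\cdot\max_{\emptyset\ne T\subseteq C}\frac{|I(T)|}{|T|}.$$
The committee is in the *$\alpha$-core* if $\operatorname{viol}(W)<\alpha$. The *core* is the $1$-core.

A committee satisfies *EJR+* (Brill and Peters, 2023) if there is no $c\notin W$ and positive integer $j$ such that at least $jn/k$ supporters of $c$ have $u_i(W)<j$.

### 2.2 Price Systems: Formal Definitions

In the model of Boehmer et al. (2026), a price system consists of payments $p(i,c)\ge0$ for $c\in A_i\cap W$ and residuals $r_i\ge0$. The payments to each selected candidate sum to $1$. The system is:

* *residual-stable* if $\sum_{i\in V[c]}r_i\le1$ for every $c\notin W$;
* *1-stable* if, in addition, $\sum_{i\in V[c]\setminus V[c']}r_i+\sum_{i\in V[c]\cap V[c']}p(i,c')\le1$ for all $c\notin W$ and $c'\in W$;
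* *budget-uniform* if $r_i+\sum_c p(i,c)$ is the same for all voters.

A residual acts as a standing offer to every unselected candidate that the voter approves. We let this offer depend on the candidate.

**Definition 2.2 (Extended Price System).** An *extended price system* assigns a number $p(i,c)\ge0$ to each voter $i$ and each $c\in A_i$. The sum $\sum_{i\in V[c]}p(i,c)$ must equal $1$ for $c\in W$ and be at most $1$ for $c\notin W$.

The *certified budget* $b_i$ is the sum of the $u_i(W)+1$ smallest values $p(i,c)$ with $c\in A_i$. If $A_i\subseteq W$, we set $b_i=\infty$.

Let $b^*$ be the largest value of $\min_i b_i$ over all extended price systems, and let $\operatorname{viol}^*(W)=k/(nb^*)$.

### 2.3 Intuition and Discussion

The certified budget is the least that an improvement would cost the voter at her own prices. Summing these costs bounds every coalition at once.

**Proposition 2.3.** *Every extended price system satisfies $\sum_{i\in I(T)}b_i\le|T|$ for all $T\subseteq C$. In particular, $\operatorname{viol}(W)\le\operatorname{viol}^*(W)$.*

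*Proof.* Each $i\in I(T)$ approves at least $u_i(W)+1$ members of $T$. Hence
$$\sum_{i\in I(T)}b_i\le\sum_{i\in I(T)}\sum_{c\in A_i\cap T}p(i,c)\le\sum_{c\in T}\sum_{i\in V[c]}p(i,c)\le|T|.\qquad\square$$

A residual-stable price system becomes an extended one if we set $p(i,c)=r_i$ for $c\in A_i\setminus W$. An improving set that omits $j$ of the selected candidates approved by $i$ contains at least $j+1$ unselected ones that she approves. Therefore
$$b_i\ge r_i+\sum_{c\in A_i\cap W}\min\{p(i,c),r_i\}.$$
So the explanations of Boehmer et al. already carry a core guarantee, provided that each payment is counted only up to the voter's residual.

**Example 2.4.** Let $A_1=\{c_1,c_2\}$, $A_2=\{c_1,c_3\}$, $A_3=\{c_4,c_5,c_6\}$, and $W=\{c_1,c_4,c_5\}$, so $k/n=1$. Set $p(1,c_1)=p(2,c_1)=1/2$ and all other values to $1$. The certified budgets are $3/2$, $3/2$, and $3$, so $\operatorname{viol}(W)\le2/3$. The set $T=\{c_1,c_2,c_3\}$ shows that this bound is attained.

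## 3 Axioms

To compare price systems with every conceivable alternative, we leave the format of an explanation open. An *explanation system* is a test that receives a profile, a committee, and a string, and accepts or rejects. A committee is *explained* if some string is accepted.

**Axiom 1 ($\alpha$-Soundness).** Every explained committee is in the $\alpha$-core. The factor $\alpha$ may depend on $k$, $\ell$, $m$, and $n$.

**Axiom 2 (Completeness).** Every committee in the core is explained.

**Axiom 3 (Verifiability).** The test runs in polynomial time, and every explained committee has an accepted string of polynomial length.

A polynomial-time $\alpha$-approximation of $\operatorname{viol}(W)$ gives a system satisfying these three axioms that ignores its string. Explanation systems may be more powerful than algorithms, since we do not ask how the string is found.

The last axiom is structural. A *$q$-fold cover* of $(A,W)$ has voters $V\times[q]$, candidates $C\times[q]$, and committee $W\times[q]$. For each approval $c\in A_i$, one chooses a permutation $\tau_{ic}$ of $[q]$, and voter $(i,s)$ approves candidate $(c,\tau_{ic}(s))$. A cover leaves $k/n$ unchanged, and every voter and candidate has the same immediate surroundings as in the original.

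**Axiom 4 (Cover Invariance).** If $(A,W)$ is explained, then so is each of its covers.

This axiom holds for any system that attaches values to voters, candidates, and approvals and then checks each voter and each candidate separately, using only the incident values, membership in $W$, and $k/n$. Priceability and EJR+ are examples.

We can now state our main result. Gap-ETH is a standard strengthening of the exponential time hypothesis, recalled in Section 5.2.

**Theorem 3.1.** *There is a constant $c_0>0$ such that the following hold.*

**(a)** *Extended price systems give a complete, verifiable, and $\alpha$-sound explanation system for*
$$\alpha=\min\{16(1+\ln\ell),\ 32\ln(2k)\}.$$

**(b)** *For every sufficiently large constant $\ell$, on profiles with ballots of size at most $\ell$, it is NP-hard to distinguish committees in the core from committees outside the $(c_0\ln\ell)$-core. Hence no explanation system for these profiles is complete, verifiable, and $(c_0\ln\ell)$-sound, unless NP = coNP.*

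**(c)** *Let $s$ be any of $k$, $m$, $n$, and let $\alpha=o(\log s)$. Assuming Gap-ETH, no polynomial-time algorithm distinguishes committees in the core from committees outside the $\alpha$-core. Assuming the nondeterministic version of Gap-ETH, no explanation system is complete, verifiable, and $\alpha$-sound.*

**(d)** *Let $\alpha>0$ be a constant. If a committee is explained by some $\alpha$-sound, cover-invariant system, then it has an extended price system with $b_i>k/(\alpha n)$ for all voters.*

*Parts (b) and (c) remain true for committees that satisfy EJR+ and have a budget-uniform, 1-stable price system.*

## 4 Algorithms

If $A_i\subseteq W$ for all voters, then $\operatorname{viol}(W)=\operatorname{viol}^*(W)=0$. We exclude this case below.

Let $d_i=u_i(W)+1$, and let $\mathcal T_i$ be the family of $d_i$-element subsets of $A_i$. Raising prices cannot lower a certified budget, so we may relax the equality in Definition 2.2. Thus $b^*$ is the value of the linear program
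$$\max b\quad\text{s.t.}\quad b\le\sum_{c\in T}p(i,c)\ \ (i\in V,\ T\in\mathcal T_i),\qquad\sum_{i\in V[c]}p(i,c)\le1\ \ (c\in C),\qquad p\ge0 .$$
Sorting each voter's prices gives a separation oracle, so an optimal system can be computed in polynomial time. By duality, there are rational numbers $w_{iT}\ge0$, for $T\in\mathcal T_i$, and $x_c\ge0$ with
$$\sum_{i,T}w_{iT}=1,\qquad\sum_{T\ni c}w_{iT}\le x_c\quad(i\in V,\ c\in A_i),\qquad\sum_c x_c=b^*. \tag{1}$$
One can read (1) as a fractional deviation. Rounding it gives the following bound, which we prove in Appendix A.

**Theorem 4.1.** *Every committee satisfies*
$$\operatorname{viol}^*(W)\le16(1+\ln\ell)\operatorname{viol}(W).$$
*If $\operatorname{viol}^*(W)\ge1$, it also satisfies $\operatorname{viol}^*(W)\le32\ln(2k)\operatorname{viol}(W)$.*

*Proof of Theorem 3.1(a).* Accept a string if it encodes an extended price system with $b_i>k/(\alpha n)$ for all $i$. This is sound by Proposition 2.3. If $\operatorname{viol}(W)<1$, then Theorem 4.1 gives $\operatorname{viol}^*(W)<\alpha$, so an optimal system is accepted. An optimal system has polynomial encoding length. To keep the test rational, use an integer upper bound on $\alpha$ only in the implementation, or compute the logarithms to polynomial precision; the inequalities in Appendix A leave constant slack, since they use $1/2$ where $5/9$ is proved. $\square$

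## 5 Impossibility Results

### 5.1 Cover-Invariant Explanations

The value $\operatorname{viol}^*$ is itself a core violation, attained in a cover of the given instance.

**Proposition 5.1.** *The largest violation among all covers of $(A,W)$ equals $\operatorname{viol}^*(W)$.*

*Proof.* Copying each price $p(i,c)$ to the $q$ corresponding approvals gives an extended price system of the cover with the same certified budgets. By Proposition 2.3, no cover has a violation above $\operatorname{viol}^*(W)$.

For the converse, scale a solution of (1) so that all entries are integers. Put $z_i=\sum_Tw_{iT}$. Then $\sum_cx_c/\sum_iz_i=b^*$. Choose $q$ at least as large as every $x_c$ and every $z_i$.

Assign a set in $\mathcal T_i$ to each of the first $z_i$ copies of voter $i$, using $T$ exactly $w_{iT}$ times. For $c\in A_i$, at most $x_c$ of these copies have $c$ in their assigned set. Choose $\tau_{ic}$ so that it maps them into $[x_c]$.

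Now consider the set $\{(c,s):s\le x_c\}$, which has size $\sum_cx_c$. Each of the $\sum_iz_i$ chosen voter copies approves at least $d_i$ of its members, but only $d_i-1$ members of $W\times[q]$. Hence the cover has violation at least $k/(nb^*)$. $\square$

*Proof of Theorem 3.1(d).* If $W$ is explained, then so is every cover, and every cover lies in the $\alpha$-core. Proposition 5.1 gives $\operatorname{viol}^*(W)<\alpha$. $\square$

### 5.2 General Explanations: Overview

Call a 3-CNF formula *regular* if every clause has three distinct variables and every variable occurs in at most five clauses. Call it *$\delta$-far* if every assignment violates at least a $\delta$ fraction of its clauses. We use the following theorem and hypothesis.

* **PCP theorem** (Arora et al., 1998; Feige, 1998). For some $\delta>0$, it is NP-hard to distinguish satisfiable regular formulas from $\delta$-far ones.
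* **Gap-ETH** (Dinur, 2016; Manurangsi and Raghavendra, 2017). For some $\delta,\kappa>0$, no algorithm makes this distinction in time $O(2^{\kappa M})$, where $M$ is the number of clauses. The usual formulation reduces to regular formulas with a linear increase in size. The *nondeterministic version* asserts that no nondeterministic algorithm with this running time accepts all $\delta$-far formulas and no satisfiable one.

Fix a sufficiently small $\delta>0$. All constants below depend only on $\delta$.

**Theorem 5.2.** *There are constants $\varepsilon_0>0$ and $r\in\mathbb N$ with the following property. Given a regular formula $\varphi$ with $M$ clauses and an integer $L\ge1$ such that $t:=rL\le\varepsilon_0M$, one can construct in time $(M/t)^{O(t)}$ a profile and a committee $W$ with $\ell\le2^{O(L)}$ and $m,n\ge k\ge2^t$ such that:*

1. *$W$ satisfies EJR+ and has a budget-uniform, 1-stable price system;*
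2. *if $\varphi$ is satisfiable, then $\operatorname{viol}(W)\ge L/36$;*
3. *if $\varphi$ is $\delta$-far, then $W$ is in the core.*

The unselected candidates will be partial assignments of $\varphi$, and the voters will come in $L$ scales. Scale $j$ has weight $2^j$, and a satisfying assignment improves a $2^{-j}$ fraction of it. One deviation therefore collects weight $1$ from each of the $L$ scales.

Without a satisfying assignment, the number of approved candidates that a voter receives is concentrated around its mean. A deviation that is $\lambda$ times as large then essentially reaches only the scales with $2^j\le2\lambda$, whose total weight is $O(\lambda)$.

Two obstacles stand in the way of this plan. First, approval utilities are additive, so a deviation could imitate agreement by using many nearly identical partial assignments. Lemma 5.3 rules this out. Second, a small coalition could deviate to a small satisfiable part of the formula. We prevent this by giving voters shared committee members that any deviation has to buy again.

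Before the construction, we derive the remaining parts of the main theorem.

*Proof of Theorem 3.1(b).* Let the ballots in Theorem 5.2 have size at most $2^{c_1L}$, and take the largest $L$ with $2^{c_1L}\le\ell$. For large $\ell$, we have $L/36\ge c_0\ln\ell$ for a suitable constant $c_0$. Since $t$ is constant, the reduction runs in polynomial time. Formulas with $M<t/\varepsilon_0$ have constant size and can be decided directly. This proves NP-hardness.

A complete, verifiable, and $(c_0\ln\ell)$-sound system would explain the constructed committee whenever $\varphi$ is $\delta$-far, and never when $\varphi$ is satisfiable. By the PCP theorem, unsatisfiability would then have polynomial certificates, so NP = coNP. $\square$

*Proof of Theorem 3.1(c).* Suppose that such an algorithm exists. Fix $\varepsilon\in(0,\varepsilon_0]$ and put $L=\lfloor\varepsilon M/r\rfloor$. For large $M$, we have $\varepsilon M/2\le t\le\varepsilon M$.

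The reduction followed by the algorithm takes time $(2/\varepsilon)^{O(\varepsilon M)}$, where the hidden constant does not depend on $\varepsilon$. We fix $\varepsilon$ small enough that this is $O(2^{\kappa M})$.

For this fixed $\varepsilon$, we have $\log s=O(L)$, and $s\ge2^t$ tends to infinity with $M$. Hence $\alpha\le L/36$ for all large $M$. The algorithm therefore separates cases 2 and 3 of Theorem 5.2, which contradicts Gap-ETH. Guessing the string gives the same argument for explanation systems. $\square$

### 5.3 General Explanations: Detailed Description

**Labels.** We first define a bipartite graph $(X,Y,E)$.

* A left vertex $x\in X$ is an unordered set of $t$ clauses with pairwise disjoint variables. We include two copies of every such set, and put $K=|X|$.
* The neighbors of $x$ are the $3^t$ sets obtained by picking one variable from each of its clauses. These neighbors form $Y$.

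Thus $|E|=3^tK$, and every $y\in Y$ has a degree $D_y$ with $2\le D_y\le2\cdot5^t$.

A *label* is a pair $(x,\beta)$, where $\beta$ is one of the $7^t$ assignments to the variables of $x$ that satisfy its clauses. For a neighbor $y$ of $x$, let $\beta|_y\in\{0,1\}^t$ be the restriction of $\beta$ to $y$, written in a fixed order of the variables.

We prove the following lemma in Appendix B. It fixes the constants $\varepsilon_0$ and $r$.

**Lemma 5.3.** *For suitable $\varepsilon_0$ and $r$, we have $5000^t\le K\le2(eM/t)^t$. Moreover, if $\varphi$ is $\delta$-far, then every map $\sigma:Y\to\{0,1\}^t$ and every set $T'$ of labels satisfy*
$$\frac1{|E|}\sum_{(x,y)\in E}\big|\{\beta:(x,\beta)\in T',\ \beta|_y=\sigma(y)\}\big|\ \le\ 4^{-L}\Big(\frac{|T'|}K+1\Big).$$

**Candidates.** Put $a=2\cdot35^t$ and $g=2^{L+1}$. By Bertrand's postulate, there is a prime $P$ with
$$\frac K{4a}<P\le\frac K{2a}.$$
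Since $K\ge5000^t\ge4ag$, we have $P>g$. There are three kinds of candidates:

* The labels. These are the only unselected candidates.
* A set $F\subseteq W$ that consists of $P$ *blocks* of $2a$ candidates each, indexed by $\mathbb Z_P$. Note that $K/2<|F|\le K$.
* *Private* members of $W$, introduced with the voters.

**Voters.** Identify $\{0,1\}^t$ with the field $\mathbb F$ of order $2^t$. For $h=(h_1,h_2)\in\mathbb F^2$ and $j\in[L]$, let
$$B_{h,j}=\{b\in\mathbb F:\text{the first }j\text{ bits of }h_1b+h_2\text{ are }0\}.$$
For a uniformly random $h$, the events $b\in B_{h,j}$, for $b\in\mathbb F$, are pairwise independent and have probability $2^{-j}$.

For every edge $(x_0,y)\in E$, scale $j\in[L]$, pair $h\in\mathbb F^2$, and pair $(\mu,\nu)\in\mathbb Z_P^2$, we create $2^j$ *main voters*. Each of them approves:

* every label $(x,\beta)$ such that $x$ is adjacent to $y$ and $\beta|_y\in B_{h,j}$, which makes at most $a$ labels;
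* all members of the blocks $\mu+\nu,\ \mu+2\nu,\ \dots,\ \mu+g\nu$;
* $D_y-1\ge1$ private candidates, which no other main voter approves.

The vertex $x_0$ only serves to weight $y$ by its degree. Let $R=4^tP^2$ be the number of choices of $(h,\mu,\nu)$, and put
$$N=3^tR,\qquad Q=18N.$$

Finally, assign every main voter to one of her private candidates. For each $c\in W$, add *dummy voters* who approve only $c$ and are assigned to $c$, until exactly $Q$ voters are assigned to $c$. Then $n/k=Q$. No set of candidates improves a dummy voter.

*Proof of Theorem 5.2.* The instance has size $K^{O(1)}2^{O(t)}=(M/t)^{O(t)}$ and can be constructed within the same bound. Every ballot has at most $a+2ag+2\cdot5^t=2^{O(L)}$ entries. Also $m,n\ge k\ge|F|\ge2^t$.

**Part 1.** Let each voter pay $1/Q$ to the candidate she is assigned to, and set all residuals to zero. This price system is budget-uniform. It is 1-stable because the payments to any selected candidate sum to $1$.

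A label $(x,\beta)$ has
$$\sum_{y\text{ adjacent to }x}D_y\sum_{j=1}^L2^j\cdot2^{-j}R\ \le\ 2\cdot5^tLN\ <\ aQ$$
supporters. All of them are main voters and so have utility at least $2a$. An EJR+ violation would need more than $2aQ$ supporters, so EJR+ holds.

**Part 2.** Fix a satisfying assignment. Let $T$ consist of $F$ and, for every $x\in X$, the label obtained by restricting the assignment to $x$. Then $|T|\le2K$.

Consider a main voter with parameters $y$, $j$, and $h$ such that the restriction of the assignment to $y$ lies in $B_{h,j}$. She keeps all her block candidates, loses $D_y-1$ private candidates, and gains $D_y$ labels. So $T$ improves her.

This applies to a $2^{-j}$ fraction of the voters of scale $j$. Therefore $|I(T)|\ge|E|\cdot LR=NKL$, and
$$\operatorname{viol}(W)\ge\frac{NKL}{Q\cdot2K}=\frac L{36}.$$

**Part 3.** Let $\varphi$ be $\delta$-far, and let $T\subseteq C$ be nonempty. At most $|T|$ main voters have one of their private candidates in $T$. Let $S$ be the set of the remaining voters in $I(T)$. We show that
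$$|S|\le17N|T|.\tag2$$
This gives $|I(T)|\le(17N+1)|T|<Q|T|$, so $W$ is in the core.

Consider a voter in $S$ with right vertex $y$, and suppose that $T$ omits $o$ of her block candidates. To improve, she must approve at least $D_y+o$ labels in $T$. She approves at most $a$ labels altogether, so $o<a$. Call a block *bought* if $T$ contains more than $a$ of its members. We conclude:

> (i) every voter in $S$ approves at least $D_y$ labels in $T$, and
> (ii) all of her blocks are bought.

Let $\rho$ be the fraction of blocks that are bought. Then
$$|T|\ge\rho Pa\ge\rho K/4.\tag3$$

*Case 1: $\rho\le1/2$.* Choose $(\mu,\nu)$ uniformly at random. Since $g<P$, the $g$ indices $\mu+i\nu$ are uniform and pairwise independent. The number of them that belong to bought blocks has mean $g\rho$ and variance $g\rho(1-\rho)$. By Chebyshev's inequality, it equals $g$ with probability at most
$$\frac{g\rho(1-\rho)}{g^2(1-\rho)^2}\le\frac{2\rho}g.$$
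There are fewer than $|E|\cdot2^{L+1}R=NKg$ main voters. By (ii) and (3),
$$|S|\le2\rho NK\le8N|T|.$$

*Case 2: $\rho>1/2$.* Now (3) gives $K\le8|T|$. Let $T'$ be the set of labels in $T$. For $y\in Y$ and $b\in\mathbb F$, define
$$f_y(b)=\frac{|\{(x,\beta)\in T':x\text{ is adjacent to }y,\ \beta|_y=b\}|}{D_y},\qquad\lambda_y=\sum_bf_y(b).$$
By (i), a voter with parameters $y$, $j$, and $h$ can belong to $S$ only if
$$Z_{y,j}(h):=\sum_{b\in B_{h,j}}f_y(b)\ge1.$$
Put $\Phi_y=\sum_{j=1}^L2^j\Pr_h[Z_{y,j}\ge1]$. Write $\mathbb E_y$ and $\Pr_y$ for averages over the right endpoint of a uniformly random edge. Then
$$|S|\le|E|\,R\cdot\mathbb E_y\Phi_y=NK\cdot\mathbb E_y\Phi_y.\tag4$$
Because all left degrees are equal, we also have
$$\mathbb E_y\lambda_y=\frac1{|E|}\sum_yD_y\lambda_y=\frac{|T'|}K.\tag5$$

Call $y$ *heavy* if $f_y(b)>1/L$ for some $b$.

**Claim 1.** *If $y$ is not heavy, then $\Phi_y\le8\lambda_y$.*

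*Proof of Claim 1.* The scales with $2^j\le2\lambda_y$ contribute at most $4\lambda_y$ in total. For every other scale, $Z_{y,j}$ has mean $2^{-j}\lambda_y<1/2$. By pairwise independence, its variance is at most
$$2^{-j}\sum_bf_y(b)^2\le2^{-j}\lambda_y/L.$$
Chebyshev's inequality gives $2^j\Pr_h[Z_{y,j}\ge1]\le4\lambda_y/L$. There are at most $L$ such scales. $\blacksquare$

**Claim 2.** $\Pr_y[y\text{ is heavy}]\le L\,4^{-L}\,(|T'|/K+1)$.

*Proof of Claim 2.* Let $\sigma(y)$ maximize $f_y$. Then
$$\frac1L\Pr_y[y\text{ is heavy}]\le\mathbb E_yf_y(\sigma(y))=\frac1{|E|}\sum_yD_yf_y(\sigma(y)).$$
The last expression is the left-hand side of the inequality in Lemma 5.3. $\blacksquare$

For heavy $y$ we use the trivial bound $\Phi_y\le2^{L+1}$. Note that $2^{L+1}L\,4^{-L}\le1$ for every integer $L\ge1$. Combining (4), (5), and the two claims, we obtain
$$|S|\le N\big(8|T'|+|T'|+K\big)\le17N|T|.$$
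So (2) holds in both cases. $\square$

## 6 Conclusion

A committee in the core can always be explained by prices up to a logarithmic factor, and under the stated complexity assumptions no other checkable explanation reduces this factor by more than a constant. For cover-invariant systems, prices are exactly optimal. So although core committees can be found efficiently together with a certificate, certifying an arbitrary core committee after the fact necessarily costs a logarithmic factor.

Three questions remain open. We have not matched the constants in the upper and lower bounds. Our tight bound in terms of $k$ relies on Gap-ETH, and it would be good to base it on P $\ne$ NP, as we did for the ballot size. Finally, one could ask how the picture changes when a blocking coalition must multiply the utilities of its members by a given factor.

## A Proofs for Section 4

*Proof of Theorem 4.1.* Take a solution of (1), and put
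$$z_i=\sum_Tw_{iT},\qquad f_{ic}=\sum_{T\ni c}w_{iT}.$$
Then $\sum_iz_i=1$, $f_{ic}\le\min\{x_c,z_i\}$, and $\sum_{c\in A_i}f_{ic}=d_iz_i$. Let $\Delta=\max_{T\ne\emptyset}|I(T)|/|T|$, so that $\operatorname{viol}(W)=\Delta k/n$.

For $\theta>0$, let $S_\theta=\{i:z_i\ge\theta\}$ and $y_c=\min\{1,x_c/\theta\}$. Discard all candidates with $y_c<1/(2\ell)$. Include each remaining candidate in a random set $T_\theta$ independently, with probability $\min\{1,8y_c\}$.

**Claim 3.** *Each $i\in S_\theta$ belongs to $I(T_\theta)$ with probability at least $5/9$.*

*Proof of Claim 3.* Since $z_i\ge\theta$, we have $y_c\ge f_{ic}/z_i$, and so $\sum_{c\in A_i}y_c\ge d_i$. The discarded members of $A_i$ contribute less than $1/2$ to this sum.

Suppose that exactly $d_i-j$ members of $A_i$ are included with certainty. If $j\le0$, we are done. Otherwise, the other non-discarded members of $A_i$ have $y$-values summing to at least $j-1/2\ge j/2$. The number of them that are included has mean $\mu\ge4j$ and variance at most $\mu$. By Chebyshev's inequality, it is smaller than $j$ with probability at most
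$$\frac{\mu}{(3\mu/4)^2}\le\frac49.\qquad\blacksquare$$

Every outcome satisfies $|I(T_\theta)|\le\Delta|T_\theta|$. Taking expectations,
$$\tfrac12|S_\theta|\le\Delta\cdot\mathbb E|T_\theta|.\tag6$$

For the first bound, integrate (6) over all $\theta>0$. We have $\int_0^\infty|S_\theta|\,d\theta=\sum_iz_i=1$. Candidate $c$ contributes at most
$$\int_0^{2\ell x_c}\min\{1,8x_c/\theta\}\,d\theta\le8x_c(1+\ln\ell)$$
to $\int_0^\infty\mathbb E|T_\theta|\,d\theta$. Hence $1/b^*\le16(1+\ln\ell)\Delta$. Multiplying by $k/n$ gives the claim.

For the second bound, note that $z_i\le d_iz_i\le\sum_cx_c=b^*$ for all $i$. In particular, $b^*\ge1/n$. Integrate (6) over $\theta\in[1/(2n),b^*]$. On this interval,
$$\int|S_\theta|\,d\theta\ge\sum_i\Big(z_i-\frac1{2n}\Big)=\frac12,\qquad\mathbb E|T_\theta|\le\frac{8b^*}\theta .$$
Hence $1/b^*\le32\ln(2nb^*)\Delta$. If $\operatorname{viol}^*(W)\ge1$, then $nb^*\le k$, and the claim follows. $\square$

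## B Proofs for Section 5

We use the parallel repetition theorem of Raz (1998): *if a two-prover one-round game has value at most $1-\gamma$, then its $t$-fold parallel repetition has value at most $2^{-\xi t}$, where $\xi>0$ depends only on $\gamma$ and the sizes of the answer sets.*

We apply it to the following game. The referee draws a uniformly random clause and a uniformly random variable in it. One prover gives a satisfying assignment of the clause, and the other gives a value for the variable. They win if their answers agree. If $\varphi$ is $\delta$-far, this game has value at most $1-\delta/3$. Let $\xi$ be the resulting constant.

*Proof of Lemma 5.3.* Choose $\varepsilon_0\le10^{-4}$ and an integer $r\ge12$ such that
$$1-13\varepsilon_0\ge2^{-\xi/2}\qquad\text{and}\qquad32\,(er/2)^{12}\le2^{\xi r/2}.\tag7$$

**Size.** Each clause shares a variable with at most $13$ clauses, including itself. So $t$ independent uniformly random clauses have pairwise disjoint variables with probability
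$$\pi\ge(1-13t/M)^t\ge(1-13\varepsilon_0)^t.$$
Therefore $K=2\pi M^t/t!\ge(M/(2t))^t\ge5000^t$. On the other hand, $K\le2\binom Mt\le2(eM/t)^t$.

**Agreement.** Now let $\varphi$ be $\delta$-far, and fix $\sigma$. For a label $(x,\beta)$, let $\operatorname{agr}(x,\beta)$ be the fraction of neighbors $y$ of $x$ with $\beta|_y=\sigma(y)$. The quantity to be bounded equals
$$\frac1K\sum_{(x,\beta)\in T'}\operatorname{agr}(x,\beta).$$
Put $\eta=4^{-L}$.

**Claim 4.** $\displaystyle\frac1K\sum_{x\in X}\max_\beta\operatorname{agr}(x,\beta)\le2^{-\xi t/2}$.

*Proof of Claim 4.* We describe a strategy for the repeated game. If the first prover receives $t$ clauses with disjoint variables, she forgets their order and answers with a maximizing $\beta$. If the variables received by the second prover form a set $y\in Y$, he answers with $\sigma(y)$. All other answers are arbitrary.

Conditioned on the clauses having disjoint variables, the two unordered questions are distributed like a uniformly random edge, with the two copies of each left vertex identified. So the provers win with probability at least $\pi$ times the average in the claim. This product is at most $2^{-\xi t}$, and $\pi\ge2^{-\xi t/2}$ by (7). $\blacksquare$

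**Claim 5.** *For each $x\in X$, at most $\Lambda:=(2/\eta)(er/2)^{12L}$ labels $(x,\beta)$ have $\operatorname{agr}(x,\beta)\ge\eta$.*

*Proof of Claim 5.* Define the distance of two labels at $x$ as the number of clauses of $x$ on which they differ. A uniformly random neighbor $y$ picks one variable from each clause independently. So two labels at distance at least $12L$ have the same restriction to $y$ with probability at most
$$(2/3)^{12L}\le2^{-6L}\le\eta^2/4.$$

Among the labels with agreement at least $\eta$, take a maximal family with pairwise distances at least $12L$. For each member $\beta$, the event $\beta|_y=\sigma(y)$ has probability at least $\eta$. Any two of these events intersect with probability at most $\eta^2/4$. If the family had $2/\eta$ members, the union of their events would have probability at least
$$\frac2\eta\cdot\eta-\binom{2/\eta}2\frac{\eta^2}4\ge\frac32,$$
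which is impossible. So the family has fewer than $2/\eta$ members.

By maximality, every label with agreement at least $\eta$ is within distance $12L$ of a member. The number of labels within this distance of a fixed label is at most
$$\sum_{i\le12L}\binom ti6^i\le\Big(\frac{6et}{12L}\Big)^{12L}=(er/2)^{12L}.\qquad\blacksquare$$

The labels in $T'$ with agreement below $\eta$ contribute at most $\eta|T'|/K$. By Claims 4 and 5 and by (7), the remaining labels contribute at most
$$\Lambda\,2^{-\xi t/2}\le\eta\cdot\Big(32\,(er/2)^{12}\,2^{-\xi r/2}\Big)^L\le\eta.$$
Adding the two contributions proves the lemma. $\square$
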